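\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hyp}{Hypothesis}

\renewcommand{\epsilon}{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Response for hyperbolic on average dynamics]{Quenched linear and higher-order response for hyperbolic on average dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parametrized cocycles of diffeomorphisms over an arbitrary ergodic base, whose hyperbolicity constants are only tempered. The maps need not be close to one another, and none of them has to be Anosov. Under a transitivity condition at one parameter value, we prove that for almost every realization the equivariant physical measure is a $C^k$ function of the parameter on the whole parameter interval, provided that the maps are $C^{k+1+\alpha}$. We give formulas for all the derivatives. In particular, quenched linear response holds for $C^{2+\alpha}$ maps, and we show that it can fail for $C^2$ maps. The proof uses least squares shadowing in place of transfer operators. As applications, we treat the variance in the central limit theorem and expanding on average cocycles.
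\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}
This paper is concerned with the way the physical measures of a random hyperbolic system move under perturbation, when hyperbolicity is only present on average over the randomness.

Let $\sigma$ be an invertible, ergodic, measure-preserving transformation of a probability space $(\Omega,\mathcal F,\PP)$, and let $I\ni0$ be a compact interval. Given diffeomorphisms $T_{\omega,\epsilon}$, $\omega\in\Omega$, $\epsilon\in I$, of a compact manifold $M$ with normalized volume $m$, put
\[
T^n_{\omega,\epsilon}:=T_{\sigma^{n-1}\omega,\epsilon}\circ\dots\circ T_{\omega,\epsilon},\qquad T^{-n}_{\omega,\epsilon}:=(T^n_{\sigma^{-n}\omega,\epsilon})^{-1}.
\]
The measures of interest are the limits $h^\epsilon_\omega=\lim_n(T^n_{\sigma^{-n}\omega,\epsilon})_*m$. One speaks of \emph{quenched linear response} when $\epsilon\mapsto h^\epsilon_\omega$ is differentiable, and of \emph{higher-order response} when it has further derivatives. How much uniformity in $\omega$, and how much smoothness, do these properties require?
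\medskip

For a single hyperbolic map, linear response and its formula go back to Ruelle \cite{R97}, who computed the higher-order terms in \cite{R98}. Gou\"ezel and Liverani \cite{GL} gave a treatment based on anisotropic Banach spaces, which also covers annealed perturbations. We refer to \cite{Bal} for a survey.

In the quenched setting, uniformly expanding cocycles were treated by Sedro and Rugh \cite{RS}. Our starting point is the theorem of Dragi\v cevi\'c and Sedro \cite{DS}, which gives differentiability at $\epsilon=0$ for cocycles of $C^{r+1}$ maps, $r>4$, all close to one transitive Anosov diffeomorphism. Crimmins and Nakano \cite{CN} obtained higher-order expansions for such cocycles. More recently, Dragi\v cevi\'c and Hafouta \cite{DH2} let the base depend on the parameter, and Galatolo and Lucarini \cite{GaL} set up a framework for sequential systems. Much earlier, Bakhtin \cite{Bak} had proved smooth dependence on a parameter for nonstationary hyperbolic sequences of maps, so that dropping closeness is not in itself new. All these works rest on estimates that are uniform in time.

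Without this uniformity, response results are available for expanding maps. Dragi\v cevi\'c, Giulietti and Sedro \cite{DGS} proved linear response for expanding on average cocycles, along a prescribed sequence $\epsilon_j\to0$. The restriction to sequences was removed in \cite{DH1} for classes of cocycles over a sufficiently mixing base. For diffeomorphisms, Gundlach and Kifer \cite{GK} constructed the SRB measures of random hyperbolic systems, and Liu \cite{Liu} proved exponential mixing in the uniform case on surfaces. We know of no quenched response theorem for diffeomorphisms that are only hyperbolic on average.
\medskip

Theorem \ref{thm:main} is such a result. It goes beyond \cite{DS,CN} in the following respects.
\begin{itemize}
\item The norms of the maps and the hyperbolicity constants are only tempered, and nothing beyond ergodicity is asked of the base. For instance, it applies to i.i.d.\ products of two maps that both have a sink (Example \ref{ex:shear}).
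\item It gives response of every order, at every point of $I$, on a set of full measure that does not depend on $\epsilon$. The possible dependence of that set on $\epsilon$ is a difficulty pointed out in \cite{DS}.
\item For linear response, the condition $r>4$ becomes $r>1$, and observables need only be $C^1$. By Theorem \ref{thm:sharp}, the condition $r>1$ cannot be relaxed to $r=1$.
\end{itemize}

The proof does not use anisotropic spaces, Markov partitions or invariant manifolds. We deform finite orbits along the least squares shadowing direction, a tool from numerical sensitivity analysis (see Wang \cite{W}). This direction captures only a part of the response \cite{Ni}; as in \cite{R97}, the rest comes from a divergence. We compute this divergence in the space of \emph{all} finite sequences, where it is a sum of exponentially localized terms. The same computation represents volume as the image of a Gibbs measure on pseudo-orbits, from which mixing follows. Three other standard tools are borrowed: the Combes--Thomas estimate \cite{CT}, the coupling of chains with long memory \cite{BFG}, and the bound on cumulants by clustering (see e.g.\ \cite{BG}).
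\medskip

Section \ref{sec:main} contains the assumptions, the main statements and examples. In Section \ref{sec:abs} we prove an abstract response theorem, and in Section \ref{sec:proof} we derive the statements of Section \ref{sec:main}. Section \ref{sec:app} deals with annealed response and the variance, and Section \ref{sec:other} with other random systems.

\section{Main Theorem}\label{sec:main}

\subsection{Assumptions and statement}
Let $M$ be a compact connected $C^\infty$ Riemannian manifold without boundary, embedded isometrically in some $\R^q$. A positive random variable $K$ is \emph{tempered} if $\frac1n\log K(\sigma^n\omega)\to0$ as $n\to\pm\infty$, for a.e.\ $\omega$. This holds whenever $\log K$ is integrable.

For a measurable $\rho:\Omega\to(0,\infty)$, let $\Gamma^\epsilon_n(\rho)$ be the set of $\omega$ such that any $x,y\in M$ are joined by a chain $x=z_0,z_1,\dots,z_n=y$ in $M$ with
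\[
|z_{i+1}-T_{\sigma^i\omega,\epsilon}(z_i)|<\rho(\sigma^i\omega),\qquad 0\le i<n.
\]
By compactness this is an open condition on the $n$ maps and the $n$ radii, so it defines a measurable set under the hypothesis below.

\begin{hyp}\label{hyp}
Let $r,s>1$ be real numbers. The $T_{\omega,\epsilon}$ are diffeomorphisms of $M$, and $\omega\mapsto T_{\omega,\epsilon}(x)$ is measurable for all $\epsilon$ and $x$. There are $\lambda>0$ and a tempered $K\ge1$ such that:
\begin{itemize}
\item[(H1)] for a.e.\ $\omega$, the map $\epsilon\mapsto T_{\omega,\epsilon}$ has norm at most $K(\omega)$ in $C^s(I,C^{r+1}(M,\R^q))$;
\item[(H2)] for a.e.\ $\omega$, all $\epsilon\in I$ and all $x\in M$, there is a splitting $T_xM=E^s_{\omega,\epsilon}(x)\oplus E^u_{\omega,\epsilon}(x)$, equivariant under the derivative cocycle, whose projections $\mathsf P^s,\mathsf P^u$ satisfy
\[
\|DT^n_{\omega,\epsilon}(x)\mathsf P^s\|\le K(\omega)e^{-\lambda n},\qquad \|DT^{-n}_{\omega,\epsilon}(x)\mathsf P^u\|\le K(\omega)e^{-\lambda n},\qquad n\ge0;
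\]
\item[(H3)] for every measurable $\rho>0$ there is $n$ with $\PP(\Gamma^0_n(\rho))>0$.
\end{itemize}
\end{hyp}

We speak of the \emph{uniform case} when $K$ is constant and (H3) is replaced by:
\begin{itemize}
\item[(H3$'$)] $\PP(\Gamma^0_n(\rho_0))=1$ for some $n$,
\end{itemize}
where $\rho_0>0$ is a constant depending only on $M,r,s,K,\lambda$, fixed in Subsection \ref{sec:mix}. Some comments are in order.
\begin{itemize}
\item Condition (H2) concerns long products, not individual maps. Like expansion on average in \cite{DGS}, it is imposed for all $\epsilon\in I$.
\item Conditions (H3) and (H3$'$) only involve $\epsilon=0$. For a single Anosov map, (H3) amounts to transitivity. Both conditions hold automatically if the maps $T_{\omega,0}$ preserve volume (Lemma \ref{lem:vol}).
\end{itemize}

Throughout, $k$ is the largest integer smaller than $\min(r,s)$, and we fix $\alpha\in(0,1)$ with $k+\alpha\le\min(r,s)$.

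\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}, or its uniform version. Then there are $c>0$, a tempered $\widetilde K$, a $\sigma$-invariant set $\Omega'$ of full measure, and probability measures $h^\epsilon_\omega$, measurable in $\omega$, such that the following hold for all $\omega\in\Omega'$, $\epsilon\in I$ and $n\ge0$.
\begin{itemize}
\item[(a)] We have $(T_{\omega,\epsilon})_*h^\epsilon_\omega=h^\epsilon_{\sigma\omega}$. The measure $h^\epsilon_\omega$ is characterized by the estimate
\begin{equation}\label{eq:attr}
\Big|\int_M\psi\cdot\phi\circ T^n_{\sigma^{-n}\omega,\epsilon}\,dm-m(\psi)h^\epsilon_\omega(\phi)\Big|\le\widetilde K(\omega)e^{-cn}\|\phi\|_{C^\alpha}\|\psi\|_{C^\alpha}.
\end{equation}
\item[(b)] For $1\le l\le k$ and $\phi\in C^l(M)$, the function $\epsilon\mapsto h^\epsilon_\omega(\phi)$ is $C^l$ on $I$, and
\begin{equation}\label{eq:high}
\Big|\partial^l_\epsilon\big[h^\epsilon_\omega(\phi)\big]-\int_M\partial^l_\epsilon\big[\phi\circ T^n_{\sigma^{-n}\omega,\epsilon}\big]\,dh^\epsilon_{\sigma^{-n}\omega}\Big|\le\widetilde K(\omega)e^{-cn}\|\phi\|_{C^l}.
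\end{equation}
In particular, for $\phi\in C^1(M)$,
\begin{equation}\label{eq:lin}
\partial_\epsilon\big[h^\epsilon_\omega(\phi)\big]=\sum_{j=0}^\infty\int_M\partial_t\big[\phi\circ T^j_{\sigma^{-j}\omega,\epsilon}\circ T_{\sigma^{-j-1}\omega,t}\big]\Big|_{t=\epsilon}\,dh^\epsilon_{\sigma^{-j-1}\omega}.
\end{equation}
\item[(c)] The map $\epsilon\mapsto h^\epsilon_\omega$ is $C^k$ from $I$ to the Banach space $C^r(M)^*$. In the uniform case, $\widetilde K$ is constant and $\epsilon\mapsto(h^\epsilon_\omega)_\omega$ is $C^k$ from $I$ to $L^\infty(\Omega,C^r(M)^*)$.
\end{itemize}
\end{theorem}

The threshold for linear response is optimal, even when $\Omega$ is a point.

\begin{theorem}\label{thm:sharp}
Let $\phi(x)=\cos2\pi x_2$ on $\T^2$. There is a $C^2$ Anosov diffeomorphism $T$ of $\T^2$ such that the SRB measures $\mu_\epsilon$ of the maps $T+(\epsilon,0)$ satisfy
\[
\limsup_{\epsilon\to0}\frac{|\mu_\epsilon(\phi)-\mu_0(\phi)|}{|\epsilon|}=\infty.
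\]
\end{theorem}

\subsection{Examples}

\begin{example}\label{ex:close}
Suppose that (H1) holds with $K$ constant, and that all the maps lie in a small $C^1$ neighborhood of a transitive Anosov diffeomorphism $T$. The cone criterion gives (H2), with constants that stay fixed as the neighborhood shrinks. Since $T$ is topologically mixing, any two points are joined by a $\rho_0/2$-chain for $T$ of some fixed length. This gives (H3$'$) once the neighborhood is small enough. Thus the setting of \cite{DS} belongs to the uniform case.
\end{example}

\begin{remark}
In Example \ref{ex:close}, formula \eqref{eq:lin} at $\epsilon=0$ is the one in \cite[Theorem 1]{DS}. The proof given there yields differentiability in an anisotropic norm attached to $T$. We use the norm of $C^r(M)^*$, which needs no reference map, and make no claim about anisotropic norms.
\end{remark}

\begin{example}\label{ex:cones}
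Suppose that (H1) holds with $K$ constant, that the maps satisfy the cone criterion uniformly with a common pair of cone fields, and that the $T_{\omega,0}$ preserve volume. We are again in the uniform case. The maps may lie in different homotopy classes, and may be dissipative for $\epsilon\neq0$.
\end{example}

\begin{example}\label{ex:shear}
Let $\Omega=\{1,2\}^\Z$ with the uniform Bernoulli measure. For $|\epsilon|\le1/100$ define, on $\T^2$,
\[
T_{\omega,\epsilon}(x)=A_{\omega_0}\begin{pmatrix}x_1+\epsilon\sin2\pi x_1\\x_2+\epsilon\sin2\pi x_2\end{pmatrix},\qquad A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad A_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Neither map is Anosov, and for $\epsilon<0$ the origin is a sink for each of them. Almost every $\omega$ contains arbitrarily long constant words, so mixing is not uniform in $\omega$. We check in Subsection \ref{sec:exproof} that Hypothesis \ref{hyp} holds for all $r,s$. Hence, almost surely, $\epsilon\mapsto h^\epsilon_\omega(\phi)$ is $C^\infty$ for every smooth $\phi$.
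\end{example}

\section{Some abstract results}\label{sec:abs}

In this section the $T_{\omega,\epsilon}$ are only assumed to be local diffeomorphisms, hence covering maps. They satisfy (H1), and either (H3) or, in the uniform case, (H3$'$). We fix $\omega$ and $N\ge1$, and work with times in $[-N,0]$. For a random variable $X$ we write $X_n=X(\sigma^n\omega)$. The letter $C$ denotes constants independent of $\omega$, $N$, $\epsilon$ and the time indices.

Let $U$ be a small tubular neighborhood of $M$, with nearest point projection $\pi$. Using a fixed cutoff, we extend every function $\phi$ on $M$ to a compactly supported function on $\R^q$ equal to $\phi\circ\pi$ on $U$. Let $f_{n,\epsilon}:\R^q\to\R^q$ be the extension of $T_{\sigma^n\omega,\epsilon}$. Multiplying $K$ by a constant, we may assume that $K_n$ bounds the norm of $f_n$ as in (H1), and the Lipschitz constants of $f_{n,\epsilon}$ and $Df_{n,\epsilon}$.

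We give each time its own parameter. For $\mathbf e=(\epsilon_n)_{-N\le n<0}\in I^N$ and $x=(x_n)_{-N\le n\le0}\in(\R^q)^{N+1}$, set
\[
\cE(x)_n:=x_{n+1}-f_{n,\epsilon_n}(x_n),\qquad -N\le n<0.
\]
An \emph{orbit} is a sequence with $x_{-N}\in M$ and $\cE(x)=0$. We write $\E$ for the expectation over orbits, with $x_{-N}$ distributed according to $m$. Although we differentiate in each $\epsilon_n$ separately, \emph{all estimates are made at constant parameters} $\mathbf e=(\epsilon,\dots,\epsilon)$.

The derivative $B=D_x\cE$ and its adjoint are
\[
(Bv)_n=v_{n+1}-Df_n(x_n)v_n,\qquad (B^*w)_n=w_{n-1}-Df_n(x_n)^*w_n.
\]
Here and below, terms with an index out of range are zero. Since $B$ is onto, the block matrices
\[
S:=(BB^*)^{-1},\qquad G:=B^*S
\]
are defined at every $x$, and $BG=\mathrm{Id}$. In place of (H2) we assume:
\begin{itemize}
\item[(H2$'$)] for a.e.\ $\omega$, all $N$, all $\epsilon$, every orbit $y$ and every $w$,
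\[
\|w\|_K^2:=\sum_jK_j^{-2}|w_j|^2\le\|B(y)^*w\|^2,
\]
where the norm on the right is the Euclidean one.
\end{itemize}

\begin{theorem}\label{thm:abs}
Under these assumptions, all the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

The proof introduces finitely many tempered variables, none of which depends on $\epsilon$. We take for $\Omega'$ an invariant set of full measure on which they grow subexponentially and on which (H1) and (H2$'$) hold.

\subsection{The least squares shadowing field}
We consider two kinds of deformations $t\mapsto(f_{n,t})_n$. Either $\mathbf e$ moves along a line, or $f_{n,t}=f_{n,\epsilon}+t\xi_n$ with fixed vectors $\xi_n\in\R^q$. Let $\cE_t,B_t,G_t$ be the associated objects, and let $x^t(y)$ be the solution of $\cE_t(x)=0$ with $x_{-N}=y$. Put
\[
v_t:=-G_t\,\partial_t\cE_t,\qquad Y_t(y):=v_t(x^t(y))_{-N}.
\]
These are $C^1$ vector fields on $(\R^q)^{N+1}$ and $\R^q$ respectively, depending continuously on $t$.

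\begin{lemma}\label{lem:div}
The field $Y_t$ is tangent to $M$. Let $\Phi_t$ be its flow on $M$, with $\Phi_0=\mathrm{Id}$. Then $z(t)=x^t(\Phi_t(y))$ solves $\dot z=v_t(z)$, and the Jacobian of $\Phi_t$ at $y$ equals $\exp\int_0^t\dv v_\tau(z(\tau))\,d\tau$.
\end{lemma}

\begin{proof}
The map $\Psi_t(x)=(x_{-N},\cE_t(x))$ is a diffeomorphism of $(\R^q)^{N+1}$. Its derivative is block triangular with identity blocks on the diagonal, so it preserves Lebesgue measure. Since $\partial_t\cE_t+B_tv_t=0$, the maps $\Psi_t$ conjugate the local flow of $v_t$ to that of the field $((v_t\circ\Psi_t^{-1})_{-N},0)$. On $\R^q\times\{0\}$ this field is $(Y_t,0)$, which gives the equation for $z$. The two flows have the same Jacobian, so Liouville's formula yields
\[
\dv v_t(x^t(y))=\dv_{\R^q}Y_t(y).
\]
As $G_t=B_t^*S_t$, the vector $Y_t(y)$ lies in the range of $Df_{-N,t}(y)^*$. For $y\in U$, the map $Df_{-N,t}(y)$ vanishes on the normal space to $M$ at $\pi(y)$. Hence $Y_t(y)\in T_{\pi(y)}M$. In particular, if $y\in M$ and $e$ is normal at $y$, then $\langle Y_t(y+\tau e),e\rangle=0$ for small $\tau$. Normal directions therefore do not contribute to the divergence, and $\dv_{\R^q}Y_t=\dv_MY_t$ on $M$. Liouville's formula on $M$ concludes.
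\end{proof}

When only $\epsilon_n$ moves, the field is $v^{(n)}_i=G_{in}\,\partial_\epsilon f_n(x_n)$. Set
\[
\cD_n:=\partial_{\epsilon_n}+\sum_iv^{(n)}_i\cdot\partial_{x_i},\qquad g_n:=\dv v^{(n)}.
\]
Changing variables by $\Phi_t$ and differentiating at $t=0$, we get for every $C^1$ function $F(\mathbf e,x)$
\begin{equation}\label{eq:ibp}
\partial_{\epsilon_n}\E[F]=\E[\cD_nF]+\E[Fg_n].
\end{equation}
For the second kind of deformation, $v=G\xi$ and $\dv v=\sum_n\Theta_n\xi_n$. Here $\Theta_n:=\sum_i\dv_{x_i}G_{in}$, the divergence being taken column by column.

To estimate these objects we need two standard facts on tempered variables.

\begin{lemma}\label{lem:temp}
\begin{itemize}
\item[(i)] If $X\ge1$ is tempered and $\delta>0$, there is a tempered $X'\ge X$ with $X'\circ\sigma^{\pm1}\le e^\delta X'$.
\item[(ii)] If $\gamma$ is integrable with mean $2c>0$, there is a tempered $L\ge1$ such that
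\[
\exp\Big(-\sum_{a\le i<b}\gamma_i\Big)\le\min(L_a,L_b)\,e^{-c(b-a)}\qquad\text{for all }a\le b.
\]
\end{itemize}
If $X$, respectively $\gamma$, is constant, then so is $X'$, respectively $L$.
\end{lemma}

\begin{proof}
For (i), take $X'=\sup_nX_ne^{-\delta|n|}$. Any bound $X_n\le C(\omega)e^{\tau|n|}$ with $\tau<\delta$ passes to $X'$. For (ii), let $L(\omega)$ be the supremum of $\exp(c(b-a)-\sum_{a\le i<b}\gamma_i)$ over all $a\le b$ with $a=0$ or $b=0$. For $0<\tau\le c$, Birkhoff's theorem gives
\[
\Big|\sum_{a\le i<b}\gamma_i-2c(b-a)\Big|\le C_\tau(\omega)+\tau(|a|+|b|).
\]
Hence $\log L_n\le C_\tau(\omega)+2\tau|n|$.
\end{proof}

Apply (ii) to $\gamma=1/(20K)$, and call the resulting rate $4\beta$. Let $P=P(k)$ be the exponent of Lemma \ref{lem:loc} below, which is purely combinatorial, and put $\delta=\beta/(P+2)$. By (i), fix a tempered $Q\ge8KL$ with
\begin{equation}\label{eq:slow}
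Q_i\le e^{\delta|i-j|}Q_j\qquad\text{for all }i,j.
\end{equation}
Let $\mathcal U$ be the set of sequences $z$ for which some orbit $y$ satisfies $|z_n-y_n|\le Q_n^{-2}$ for all $n$.

\begin{lemma}\label{lem:CT}
For $z\in\mathcal U$ we have $\|S_{ij}(z)\|\le Q_iQ_je^{-4\beta|i-j|}$.
\end{lemma}

\begin{proof}
Write $B=B(z)$. Since $\|Df_n(z_n)-Df_n(y_n)\|\le1/(2K_n)$, condition (H2$'$) gives $\|w\|_K\le2\|B^*w\|$. Let $W$ multiply the $n$-th coordinate by $e^{\chi_n}$, where $|\chi_{n+1}-\chi_n|\le\gamma_n$. From the formula for $B^*$,
\[
\|(W^{\pm1}B^*W^{\mp1}-B^*)w\|\le\tfrac1{10}\|w\|_K\le\tfrac15\|B^*w\|.
\]
Therefore
\[
\langle WBB^*W^{-1}w,w\rangle=\langle WB^*W^{-1}w,W^{-1}B^*Ww\rangle\ge\tfrac12\|B^*w\|^2\ge\tfrac18\|w\|_K^2.
\]
Take $w=WSW^{-1}u$, with $u$ supported at time $j$. The left side is then at most $K_j|u_j|\,\|w\|_K$, so $\|w\|_K\le8K_j|u_j|$. This gives $e^{\chi_i-\chi_j}\|S_{ij}\|\le8K_iK_j$. It remains to choose $\chi$ with $\chi_i-\chi_j$ maximal and to use Lemma \ref{lem:temp}(ii).
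\end{proof}

We now list the functions to be estimated. Each comes with a set $\mathbf n$ of times, its \emph{anchors}:
\begin{enumerate}
\item the entries of $G_{in}$, with $\mathbf n=\{i,n\}$;
\item the entries of $\Theta_n$, with $\mathbf n=\{n\}$;
\item $\cD_{n_l}\cdots\cD_{n_2}g_{n_1}$ for $1\le l\le k$, with $\mathbf n=\{n_1,\dots,n_l\}$;
\item $\cD_{n_l}\cdots\cD_{n_1}[\phi(x_{n_0})]$ for $0\le l\le k$ and $\|\phi\|_{C^l}\le1$, with $\mathbf n=\{n_0,\dots,n_l\}$.
\end{enumerate}

\begin{lemma}\label{lem:loc}
Let $F$ be one of these functions, let $n\in\mathbf n$, and let $z,z'\in\mathcal U$. Then
\begin{align}
|F(z)|&\le CQ_n^Pe^{-2\beta\diam\mathbf n},\label{eq:loc1}\\
|F(z)-F(z')|&\le CQ_n^P\sum_je^{-2\beta\diam(\mathbf n\cup\{j\})}|z_j-z_j'|^\alpha.\label{eq:loc2}
\end{align}
For \eqref{eq:loc2} in case (4), we require $\|\phi\|_{C^{l+\alpha}}\le1$. In case (1), $\alpha$ may be replaced by $1$.
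\end{lemma}

\begin{proof}
A \emph{diagram} is a function built from a finite connected graph as follows. Each vertex carries a time. At least one of these times is fixed, and the others are summed over $[-N,0]$. The summand is a product of vertex factors and of one factor for each edge. A factor at a vertex with time $i$ is a partial derivative of a component of $f_i$ at $(\epsilon_i,x_i)$, or of $\phi$ at $x_i$. The factor of an edge joining times $i$ and $j$ is either the Kronecker symbol $\delta_{ij}$, or an entry of $S_{i-\iota,j-\iota'}$ with $\iota,\iota'\in\{0,1\}$.

The variables $(\epsilon_j,x_j)$ enter $BB^*$ only through the blocks
\[
(BB^*)_{jj}=\mathrm{Id}+Df_jDf_j^*,\qquad (BB^*)_{j,j-1}=-Df_j,\qquad (BB^*)_{j-1,j}=-Df_j^*.
\]
Differentiate a diagram in one of these variables. If the derivative falls on a vertex factor, it attaches a vertex with time $j$ by a Kronecker edge. If it falls on an entry of $S$, then by $\partial S=-S\,\partial(BB^*)S$ it subdivides that edge by a vertex with time $j$. In both cases we get a linear combination of diagrams with the additional fixed time $j$. Moreover, multiplying two diagrams that share a fixed vertex gives a diagram, and so does summing over one of several fixed times.

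Since $G_{in}=S_{i-1,n}-Df_i^*S_{in}$, it follows by induction that each $F$ is a linear combination of diagrams whose fixed times are its anchors. The number of diagrams and the coefficients are bounded in terms of $k$ and $q$. The numbers of vertices and factors are bounded in terms of $k$. The derivatives of $f_i$ that occur have total order at most $k+1$, and order at most $k$ in $\epsilon$. So their $C^\alpha$ norms in $x$ are at most $CQ_i$.

Consider a summand whose times form a set of diameter $d$. The graph is connected, so Lemma \ref{lem:CT} bounds the summand by $Ce^{-4\beta d}$ times a product of at most $P_0(k)$ of the numbers $Q_i$ at its vertices. Put $P=P_0+4$. By \eqref{eq:slow}, the summand is at most $CQ_n^Pe^{-3\beta d}$. The number of summands with diameter $d$ is polynomial in $d$, and $d\ge\diam\mathbf n$. This proves \eqref{eq:loc1}.

For \eqref{eq:loc2}, replace $z$ by $z'$ in one factor at a time. A vertex factor at time $j$ changes by at most $CQ_j|z_j-z_j'|^\alpha$. For an edge we use
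\[
S(z)-S(z')=S(z)\big[BB^*(z')-BB^*(z)\big]S(z').
\]
This subdivides the edge by a vertex $j$ with a factor bounded by $2Q_j^2|z_j-z_j'|$, and adds four factors $Q$ in all. As $|z_j-z_j'|$ is bounded, the previous summation with $j$ held fixed gives \eqref{eq:loc2}. In case (1) the only vertex factors are entries of $Df_i$, which are Lipschitz.
\end{proof}

\subsection{Quenched mixing}\label{sec:mix}
Let $\eta>0$ be a small constant, smaller than the radius of $U$, and put
\[
\rho:=\eta\,Q^{-P-2},\qquad \mathcal X:=\{x:\ x_{-N}\in M,\ |\cE(x)_n|<\rho_n\text{ for all }n\}.
\]
Let $\nu_0$ be the law on $\mathcal X$ of the Markov chain $x_{n+1}=f_{n,\epsilon}(x_n)+\xi_n$, where $x_{-N}$ has law $m$ and the $\xi_n$ are independent and uniform in the balls $B(0,\rho_n)\subset\R^q$. The next result recovers the unperturbed dynamics exactly from this noisy chain.

\begin{proposition}\label{prop:code}
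If $\eta$ is small enough, there are a continuous map $\Pi$ from $\mathcal X$ to the set of orbits and continuous functions $J_n:\mathcal X\to\R$ with the following properties. With $J=\sum_nJ_n$, the measure $\nu=e^J\nu_0$ is a probability, and $\E[F]=\nu(F\circ\Pi)$ for every bounded measurable $F$. If $x,x'\in\mathcal X$ and $d_i$ is the distance from $i$ to $\{n:x_n\ne x_n'\}$, then
\begin{align}
|\Pi(x)_i-x_i|&\le C\sum_{j:\,\cE(x)_j\ne0}e^{-2\beta|i-j|},\label{eq:sh1}\\
|\Pi(x)_i-\Pi(x')_i|&\le Ce^{-\beta d_i},\label{eq:sh2}\\
|J_i(x)-J_i(x')|&\le C\eta\,e^{-\alpha\beta d_i},\label{eq:sh3}
\end{align}
where $C$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
Given $x\in\mathcal X$, apply Lemma \ref{lem:div} to $f_{n,\epsilon}+t\xi_n$ with $\xi=\cE(x)$. Since $\Phi_1$ is a diffeomorphism of $M$, the solution of
\[
\dot z=G(z)\xi,\qquad z(1)=x,
\]
exists on $[0,1]$, and $z(0)$ is an orbit. Define
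\[
\Pi(x):=z(0),\qquad J_n(x):=-\int_0^1\Theta_n(z(t))\,\xi_n\,dt.
\]
For fixed $\xi$, the number $e^{J(x)}$ is the Jacobian of $\Phi_1^{-1}$ at $x_{-N}$. Hence $\int F(\Pi x)e^{J(x)}\,dm(x_{-N})=\E[F]$. Averaging over $\xi$ gives the assertion on $\nu$.

As long as $|z_i(t)-z_i(0)|\le Q_i^{-2}$ for all $i$, estimates \eqref{eq:loc1} and \eqref{eq:slow} give
\[
|\dot z_i|\le C\eta\sum_{j:\,\xi_j\ne0}e^{-2\beta|i-j|}Q_j^{-2}\le C'\eta\,Q_i^{-2}.
\]
If $C'\eta<1$, it follows by continuity that $z(t)\in\mathcal U$ for all $t\in[0,1]$. We also obtain \eqref{eq:sh1}.

Let $\xi'$ and $z'$ correspond to $x'$. We have $\xi_j=\xi_j'$ unless $d_j\le1$. By case (1) of Lemma \ref{lem:loc},
\[
|\dot z_i-\dot z_i'|\le C\sum_{j:\,d_j\le1}e^{-2\beta|i-j|}+C\sum_{j,n}e^{-2\beta\diam\{i,j,n\}}|z_n-z_n'|.
\]
Put $\Delta(t)=\max_ie^{\beta d_i}|z_i(t)-z_i'(t)|$. Since $d_i\le d_n+|i-n|$, we get $e^{\beta d_i}|\dot z_i-\dot z_i'|\le C(1+\Delta)$. Also $\Delta(1)\le\diam U$. Gronwall's inequality gives $\Delta\le C$ on $[0,1]$, which contains \eqref{eq:sh2}.

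Finally, $|J_i|\le C\eta$ by \eqref{eq:loc1}, which proves \eqref{eq:sh3} when $d_i\le1$. If $d_i\ge2$, then $\xi_i=\xi_i'$, and \eqref{eq:loc2} bounds the difference by $C\eta\sum_je^{-2\beta|i-j|}e^{-\alpha\beta d_j}\le C\eta e^{-\alpha\beta d_i}$.
\end{proof}

A \emph{past at time $a$} is an initial segment $p=(x_{-N},\dots,x_a)$ of an element of $\mathcal X$. The conditional law $\nu_p$ of the future $u=(x_{a+1},\dots,x_0)$ is the Markov law started at $x_a$, weighted by $e^{J(p,u)}$ and normalized.

Suppose that the last $j\ge1$ entries of $p$ and $p'$ agree. Then the two Markov laws coincide. Applying \eqref{eq:sh3} either to the change of past or to the change of future, we get
\[
|J(p,u)-J(p',u)-J(p,u')+J(p',u')|\le C\eta\sum_ie^{-\alpha\beta\max(i-a+j,\ a+1-i)}\le C'\eta\,e^{-\alpha\beta j/2}=:\eta_j.
\]
Thus $\log(d\nu_p/d\nu_{p'})$ has oscillation at most $\eta_j$, and so
\begin{equation}\label{eq:TV}
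\sup_A|\nu_p(A)-\nu_{p'}(A)|\le\eta_j.
\end{equation}
We now fix $\eta$ so that $\sum_{j\ge1}\eta_j\le1/2$. This fixes $\rho$. In the uniform case $\rho$ is a constant, and this is the constant $\rho_0$ of (H3$'$).

We next show that the transitivity assumption spreads from $\epsilon=0$ to the whole interval.

\begin{lemma}\label{lem:spread}
There are constants $n_*,Q_*$ and a set $\mathcal G\subset\{Q\le Q_*\}$ of positive measure such that $\mathcal G\subset\Gamma^\epsilon_{n_*}(\rho/2)$ for all $\epsilon\in I$. In the uniform case, $\mathcal G$ has full measure.
\end{lemma}

\begin{proof}
Choose $Q_*$ such that $\Omega_*=\{Q\le Q_*\}$ has positive measure. Call $\epsilon$ \emph{connecting} if $\PP(\Gamma^\epsilon_n(\rho))>0$ for some $n$. We claim that there is $\epsilon_*>0$ with the following property. If $\epsilon$ is connecting, then for a.e.\ $\omega\in\Omega_*$ and all large $N$ with $\sigma^{-N}\omega\in\Omega_*$,
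\begin{equation}\label{eq:spread}
\sigma^{-N}\omega\in\Gamma^{\epsilon'}_N(\rho/2)\qquad\text{for all }\epsilon'\in I\text{ with }|\epsilon'-\epsilon|\le\epsilon_*.
\end{equation}

Fix a large integer $\ell$. By ergodicity, for a.e.\ $\omega$ there is $a\le-n-\ell$ with $\sigma^a\omega\in\Gamma^\epsilon_n(\rho)$. Let $N\ge|a|+\ell$ and $x,y\in M$. Follow a true trajectory from $x$ on $[-N,a]$, a true trajectory ending at $y$ on $[a+n,0]$, and join the two by a chain. This gives an element of $\mathcal X$. By \eqref{eq:sh1}, its image under $\Pi$ is an orbit whose endpoints are within $Ce^{-2\beta\ell}$ of $x$ and $y$.

Now move all the parameters together from $\epsilon$ to $\epsilon'$, and transport this orbit by Lemma \ref{lem:div}. It remains an orbit throughout, and by \eqref{eq:loc1} its $i$-th point has speed at most $CQ_i^{P+1}$. We obtain an orbit for $\epsilon'$ with endpoints within $Ce^{-2\beta\ell}+CQ_*^{P+1}\epsilon_*$ of $x$ and $y$. Replacing the endpoints by $x$ and $y$ creates errors only in the first and last steps, of at most $Q_*$ times this quantity. Both $\rho_{-N}$ and $\rho_{-1}$ are at least $\eta(e^\delta Q_*)^{-P-2}$. So \eqref{eq:spread} holds if $\ell$ is large and $\epsilon_*$ is small, and these choices do not depend on $\epsilon$.

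By recurrence, there are arbitrarily large $N$ with $\sigma^{-N}\omega\in\Omega_*$. Hence every parameter within $\epsilon_*$ of a connecting one is connecting. As $0$ is connecting, so is every $\epsilon\in I$. Apply the claim to a finite $\epsilon_*$-dense subset of $I$. For a.e.\ $\omega\in\Omega_*$, a single $N$ works for all its points. Some value $N=n_*$ works on a set of positive measure, and we let $\mathcal G$ be the image of that set under $\sigma^{-n_*}$.

In the uniform case, require probability one in the definition of a connecting parameter. Then $\Omega_*=\Omega$ and we may take $a=-n-\ell$, so all the thresholds for $N$ are non-random.
\end{proof}

\begin{proposition}\label{prop:mix}
There are $c_1>0$ and a tempered $L'\ge1$, constant in the uniform case, with the following property. If $-N\le a<b\le0$, if $Z$ is a measurable function of $(x_n)_{n\le a}$, and if $Z'$ is a measurable function of $(x_n)_{n\ge b}$, then
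\[
|\nu(ZZ')-\nu(Z)\nu(Z')|\le L'_b\,e^{-c_1(b-a)}\|Z\|_\infty\|Z'\|_\infty.
\]
\end{proposition}

\begin{proof}
Put $\ell=n_*+1$, and call a time $i$ \emph{good} if $\sigma^i\omega\in\mathcal G$.

\emph{Step 1.} We show that there is a constant $\theta_0>0$ such that, for a good time $i\le-\ell$ and any two pasts $p,p'$ at time $i$, the laws of $x_{i+\ell}$ under $\nu_p$ and $\nu_{p'}$ can be coupled to agree with probability at least $\theta_0$.

On $[i,i+\ell]$ we have $Q_n\le Q'$ and $\rho_n\ge\rho'$, for positive constants $Q',\rho'$. Let $\varrho=\rho'/(4Q')$. Given $y\in M$, Lemma \ref{lem:spread} provides a chain $z_i=\pi(x_i),\dots,z_{i+n_*}=y$ with errors less than $\rho_n/2$. If $n=i$, or if $|x_n-z_n|<\varrho$, then
\[
B(z_{n+1},\varrho)\subset B(f_{n,\epsilon}(x_n),\rho_n).
\]
So, for the Markov chain started at $x_i$, the density of $x_{i+n_*}$ is bounded below by a positive constant on the $\varrho$-neighborhood of $M$. It is also bounded above and supported in $U$. Hence the density of $\pi(x_{i+n_*})$ with respect to $m$ lies between two positive constants. The later evolution depends on $x_{i+n_*}$ only through its projection. Therefore the Markov laws of $u=(x_n)_{n\ge i+\ell}$ for any two starting points $x_i$ are within a constant factor of each other.

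By \eqref{eq:sh3}, the sum $\sum_{n\le i}J_n$ varies by at most $C$ when $p$ is held fixed, and $\sum_{n>i}J_n$ varies by at most $C$ when $u$ is held fixed. So $e^J$ is within a constant factor of the product of a function of $p$ and a function of $u$. The former cancels upon normalization. Thus the laws of $u$ under $\nu_p$ and $\nu_{p'}$ are also within a constant factor of each other, which gives $\theta_0$.

\emph{Step 2.} We may assume that $0\le Z'\le1$. For $i<b$ and $j\ge0$, let $V_{i,j}$ be the supremum of $|\nu_p(Z')-\nu_{p'}(Z')|$ over pasts at time $i$ whose last $j$ entries agree. Put $V_i=V_{i,0}$ for $i<b$, and $V_i=1$ for $i\ge b$. Conditioning on one more step gives $V_i\le V_{i+1}$. For $j\ge1$, coupling the next step by \eqref{eq:TV} gives
\[
V_{i,j}\le V_{i+1,j+1}+\eta_jV_{i+1}\quad(i<b-1),\qquad V_{b-1,j}\le\eta_j.
\]
Hence $V_{i,1}\le\sum_{j\ge1}\eta_jV_{i+j}$. For a good time $i<b-\ell$, Step 1 now yields
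\begin{equation}\label{eq:rec}
V_i\le(1-\theta_0)V_{i+\ell}+\theta_0V_{i+\ell,1}\le(1-\theta_0)V_{i+\ell}+\theta_0\sum_{j\ge1}\eta_jV_{i+\ell+j}.
\end{equation}
The $\eta_j$ decay exponentially and have sum at most $1/2$. So there is $\theta\in(0,1)$ with
\[
\theta^{-\ell}\Big(1-\theta_0+\theta_0\sum_{j\ge1}\eta_j\theta^{-j}\Big)\le1.
\]
Let $\mathcal N(i)$ be the number of good times in $[i,b-\ell)$. We prove $V_i\le\theta^{\mathcal N(i)}$ by downward induction. This is trivial for $i\ge b-\ell$. At a time that is not good, use $V_i\le V_{i+1}$. At a good time, use \eqref{eq:rec} and $\mathcal N(i+j)\ge\mathcal N(i)-j$.

The covariance is at most $\|Z\|_\infty V_a$. We conclude by Lemma \ref{lem:temp}(ii), applied to $|\log\theta|\,1_{\mathcal G}$.
\end{proof}

\subsection{Quenched response}
Let $0\le l\le k$, and let $\Lambda_N(\mathbf e)$ be one of the two functions
\begin{align*}
&\E[\phi(x_0)],&&\text{where }\|\phi\|_{C^l}\le1,\text{ and we set }n_0=0;\\
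&\Cov(\phi(x_0),\psi(x_{n_0})),&&\text{where }\|\phi\|_{C^{l+\alpha}},\|\psi\|_{C^{l+\alpha}}\le1\text{ and }-N\le n_0\le0.
\end{align*}
The covariance is taken with respect to $\E$. Our main estimate says that remote times have an exponentially small influence.

\begin{proposition}\label{prop:key}
There are $c_2>0$ and a tempered $K'$, constant in the uniform case, such that for all $n_1,\dots,n_l\in[-N,-1]$,
\[
\big|\partial_{\epsilon_{n_1}}\cdots\partial_{\epsilon_{n_l}}\Lambda_N(\epsilon,\dots,\epsilon)\big|\le K'(\omega)e^{-c_2R},\qquad R:=\max_{0\le i\le l}|n_i|.
\]
\end{proposition}

\begin{proof}
The joint cumulant $\kappa(F_1,\dots,F_d)$ is the coefficient of $t_1\cdots t_d$ in $\log\E[e^{\sum t_iF_i}]$. It is a universal linear combination, over the partitions of $\{1,\dots,d\}$, of products of mixed moments. It vanishes if the $F_i$ split into two nonempty independent groups. Applying \eqref{eq:ibp} to $e^{\sum t_iF_i}$, we find
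\[
\partial_{\epsilon_n}\kappa(F_1,\dots,F_d)=\sum_{i=1}^d\kappa(F_1,\dots,\cD_nF_i,\dots,F_d)+\kappa(F_1,\dots,F_d,g_n).
\]
This can be iterated $l$ times, since the functions that appear before the last step are $C^1$ in $(\mathbf e,x)$. So the derivative to be estimated is a sum of boundedly many cumulants $\kappa(F_1,\dots,F_d)$ with $d\le k+2$. The $F_i$ are of types (3) and (4), and the union of their anchors is $\{0,n_0,\dots,n_l\}$. If $d\ge2$, all the $F_i$ satisfy \eqref{eq:loc2}. Indeed, when $\Lambda_N=\E[\phi(x_0)]$, one derivative has been spent on creating some $g_n$, so that $\phi$ is differentiated at most $l-1$ times.

Let $\bar Q$ be the maximum of $Q_iL'_i$ over $-R\le i\le0$. By \eqref{eq:loc1}, $|F_i|\le C\bar Q^P$ on orbits, which settles the case $R=0$. If $R\ge1$, there are two consecutive anchors $a<b$ with $\ell:=b-a\ge R/(k+1)$.

Suppose first that some $F_i$ has anchors on both sides of this gap. Then $|F_i|\le C\bar Q^Pe^{-2\beta\ell}$ by \eqref{eq:loc1}, and the cumulant is at most $C\bar Q^{dP}e^{-2\beta\ell}$.

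Otherwise the $F_i$ form a left group and a right group, both nonempty. By Proposition \ref{prop:code}, we may compute the cumulant with the functions $F_i\circ\Pi$ and the measure $\nu$. Let $a'=a+\lfloor\ell/3\rfloor$ and $b'=b-\lfloor\ell/3\rfloor$. If $F_i$ has an anchor $n\le a$ and $x,x'\in\mathcal X$ agree up to time $a'$, then \eqref{eq:loc2} and \eqref{eq:sh2} give
\[
|F_i(\Pi x)-F_i(\Pi x')|\le C\bar Q^P\sum_je^{-2\beta|j-n|}e^{-\alpha\beta d_j}\le C\bar Q^Pe^{-\alpha\beta\ell/3}.
\]
Up to this error, we may replace $F_i\circ\Pi$ by its conditional expectation given $(x_n)_{n\le a'}$. In the same way, we condition the right group on $(x_n)_{n\ge b'}$. By Proposition \ref{prop:mix}, every mixed moment of $d'$ of the new functions equals the product of its left and right parts, up to an error $C\bar Q^{d'P+1}e^{-c_1\ell/3}$. With exact factorization the cumulant would vanish.

In all cases the cumulant is at most $C\bar Q^{(k+2)P+1}e^{-2c_2R}$, for some constant $c_2>0$. By Lemma \ref{lem:temp}(i), $\sup_R\bar Q^{(k+2)P+1}e^{-c_2R}$ is bounded by a tempered variable.
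\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Fix $c<c_2$, and write $m^\epsilon_{\omega,N}=(T^N_{\sigma^{-N}\omega,\epsilon})_*m$.

(a) Let $\psi_N$ be the Jacobian of the covering map $T_{\sigma^{-N}\omega,\epsilon}$, divided by its number of sheets. This map sends $\psi_Nm$ to $m$, and $\|\psi_N\|_{C^\alpha}$ is bounded by a constant times a fixed power of $K_{-N}$. Hence
\[
m^\epsilon_{\omega,N-1}(\phi)-m^\epsilon_{\omega,N}(\phi)=\Cov(\phi(x_0),\psi_N(x_{-N})).
\]
By Proposition \ref{prop:key} with $l=0$ and Lemma \ref{lem:temp}(i), this is at most a tempered variable times $e^{-cN}\|\phi\|_{C^\alpha}$. So $m^\epsilon_{\omega,N}$ converges at this rate, uniformly in $\epsilon$, to a probability measure $h^\epsilon_\omega$. The limit is measurable in $\omega$. It is equivariant because $(T_{\omega,\epsilon})_*m^\epsilon_{\omega,N}=m^\epsilon_{\sigma\omega,N+1}$. The covariance bound for a general $\psi$ gives \eqref{eq:attr}.

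(b) Let $\|\phi\|_{C^l}\le1$, and put $u_{n,\epsilon}=\partial^l_\epsilon[\phi\circ T^n_{\sigma^{-n}\omega,\epsilon}]$. By the chain rule, $\partial^l_\epsilon[m^\epsilon_{\omega,N}(\phi)]$ is the sum of $\partial_{\epsilon_{n_1}}\cdots\partial_{\epsilon_{n_l}}\E[\phi(x_0)]$ over all $n_1,\dots,n_l$. For $n\le N$, the terms with all $n_i\ge-n$ add up to $m^\epsilon_{\sigma^{-n}\omega,N-n}(u_{n,\epsilon})$. Proposition \ref{prop:key} therefore gives
\begin{equation}\label{eq:tail}
\big|\partial^l_\epsilon[m^\epsilon_{\omega,N}(\phi)]-m^\epsilon_{\sigma^{-n}\omega,N-n}(u_{n,\epsilon})\big|\le K'(\omega)\sum_{R>n}R^le^{-c_2R}\le CK'(\omega)e^{-cn}.
\end{equation}
For fixed $n$, the set $\{u_{n,\epsilon}:\epsilon\in I\}$ is compact in $C^0(M)$. By (a), the second term on the left converges to $h^\epsilon_{\sigma^{-n}\omega}(u_{n,\epsilon})$ as $N\to\infty$, uniformly in $\epsilon$. Since $n$ is arbitrary, the first term is uniformly Cauchy in $N$. The same holds for derivatives of lower order. Hence $h^\epsilon_\omega(\phi)$ is $C^l$ in $\epsilon$, and \eqref{eq:tail} becomes \eqref{eq:high} in the limit. For $l=1$, the chain rule and equivariance show that the integral in \eqref{eq:high} is the sum of the first $n$ terms of \eqref{eq:lin}.

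(c) Let $\phi$ range over the unit ball of $C^r(M)$. The functions $(\epsilon,x)\mapsto u_{n,\epsilon}(x)$ are $\alpha$-H\"older, with norms bounded in terms of $n$ and $K_{-n},\dots,K_{-1}$. By \eqref{eq:high} with $n=0$ and $l=1$, the measures $h^\epsilon_\omega$ are Lipschitz in $\epsilon$ in $C^1(M)^*$. Smoothing test functions, we see that they are $\alpha$-H\"older in $C^\alpha(M)^*$. So for each $n$ the functions $\epsilon\mapsto h^\epsilon_{\sigma^{-n}\omega}(u_{n,\epsilon})$ are equicontinuous as $\phi$ varies. By \eqref{eq:high}, so are the functions $\partial^l_\epsilon[h^\epsilon_\omega(\phi)]$.

Thus the weak derivatives of order at most $k$ are norm continuous in $C^r(M)^*$, and by the mean value theorem they are derivatives in norm. In the uniform case all the bounds and moduli of continuity are independent of $\omega$. Lastly, these derivatives are strongly measurable in $\omega$: they are weak-$*$ measurable, and closed balls of $C^k(M)^*$ are norm compact in $C^r(M)^*$.
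\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{From hyperbolicity to the abstract condition}\label{sec:H2}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:abs}, it suffices to prove (H2$'$) with a larger tempered $K$. Let $y$ be an orbit, let $-N\le j<0$, and let $b\in\R^q$. Write $b=b^s+b^u+b^\perp$ according to $E^s$, $E^u$ and the normal space at $y_{j+1}$. Define
\[
v_n=\begin{cases}
-DT^{\,n-j-1}_{\sigma^{j+1}\omega,\epsilon}(y_{j+1})\,b^u,&n\le j,\\
b^s+b^\perp,&n=j+1,\\
DT^{\,n-j-1}_{\sigma^{j+1}\omega,\epsilon}(y_{j+1})\,b^s,&n>j+1.
\end{cases}
\]
Since $Df_{j+1}$ annihilates $b^\perp$, the sequence $Bv$ equals $b$ at time $j$ and vanishes elsewhere. By (H2), $|v_n|\le CK_{j+1}e^{-\lambda|n-j|}|b|$. From $\langle w_j,b\rangle=\langle B^*w,v\rangle$ we obtain
\[
|w_j|\le CK_{j+1}\sum_ne^{-\lambda|n-j|}|(B^*w)_n|.
\]
Young's convolution inequality now gives (H2$'$), with $K$ replaced by $C\max(K,K\circ\sigma)$.
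\end{proof}

\subsection{Verification of the examples}\label{sec:exproof}

\begin{lemma}\label{lem:vol}
If the diffeomorphisms $T_{\omega,0}$ preserve $m$, then (H3) and (H3$'$) hold.
\end{lemma}

\begin{proof}
Let $b(t)>0$ be the least volume of a ball $B(z,t/2)\cap M$ with $z\in M$. Let $A\subset M$ be a nonempty Borel set whose open $t$-neighborhood $A^t$ in $M$ is not all of $M$. By connectedness, some point lies at distance $t/2$ from $A$. Hence $m(A^t)\ge m(A)+b(t)$.

The set of points reached from $x$ by chains of length $i+1$ is the $\rho_i$-neighborhood of the image of the set reached by chains of length $i$. Therefore $\omega\in\Gamma^0_n(\rho)$ as soon as $\sum_{0\le i<n}b(\rho_i)>1$. By recurrence this happens almost surely for some $n$, which is non-random if $\rho$ is constant.
\end{proof}

It remains to check (H2) in Example \ref{ex:shear}. Put $\tau=-\log(1-2\pi/100)<\frac14\log2$. Entry by entry, $DT_{\omega,\epsilon}$ lies between $e^{-\tau}A_{\omega_0}$ and $e^\tau A_{\omega_0}$. On the cone $\mathcal C^+=\{v_1v_2\ge0\}$, the matrices $A_i$ do not decrease the $\ell^1$ norm, and $A_2A_1$ at least doubles it. So between times $a$ and $b$, vectors of $\mathcal C^+$ stay in $\mathcal C^+$ and grow by at least
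\[
\tfrac12\exp\sum_{a\le i<b}\gamma_i,\qquad\text{where }\gamma=(\log2)\,1_{\{\omega_0=1,\ \omega_1=2\}}-\tau.
\]
The mean of $\gamma$ is positive. Conjugating by $\mathrm{diag}(1,-1)$, we get the same statement for the inverse maps on $\mathcal C^-=\{v_1v_2\le0\}$.

Let $E^u$ be the set of vectors whose backward orbit lies in $\mathcal C^+$, and $E^s$ the set of vectors whose forward orbit lies in $\mathcal C^-$. Both are nontrivial by compactness. By Lemma \ref{lem:temp}(ii), they are exponentially contracted in the past and in the future respectively, with tempered constants independent of $\epsilon$. Neither spans $\R^2$, because in each time direction some vectors grow. So they are lines.

Suppose that the last occurrence of the word $12$ among the negative times starts at $-\ell(\omega)$. Then all entries of $DT^\ell_{\sigma^{-\ell}\omega,\epsilon}$ lie in $[3^{-\ell},3^\ell]$. So $E^u$ makes an angle at least $\arctan9^{-\ell}$ with $\mathcal C^-\supset E^s$. As $\ell$ is integrable, the projections are tempered, and (H2) follows.

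\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with expanding eigenvalue $\vartheta>2$ and eigenvector $(1,\varsigma)$, $0<\varsigma<1$. Let $\mathcal V$ be a small open ball around $0$ in $C^2(\T^2,\R)$. For $u\in\mathcal V$ put
\[
H_u(y)=(y_1+u(y),y_2),\qquad T_u=H_u\circ A\circ H_u^{-1}.
\]
For $|\epsilon|\le\epsilon_0$ with $\epsilon_0$ small, $T_u+(\epsilon,0)$ is a $C^2$ Anosov map conjugate to $A$. Its SRB measure $\mu_{u,\epsilon}$ is weakly continuous in $u$. Indeed, under the conjugacy it is the unique equilibrium state of $A$ for the geometric potential \cite{Bow}; the conjugacy and the potential vary continuously in $C^0$, and entropy is upper semicontinuous. Hence the sets
\[
\mathcal Z_\ell=\{u\in\mathcal V:\ |\mu_{u,\epsilon}(\phi)-\mu_{u,0}(\phi)|\le\ell|\epsilon|\text{ for all }|\epsilon|\le\epsilon_0\},\qquad\ell\ge1,
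\]
are closed in $\mathcal V$. By Baire's theorem, it suffices to show that each has empty interior.

For smooth $u$ we may use \eqref{eq:lin}. Since $\mu_{u,0}=(H_u)_*m$ and $\phi\circ H_u=\phi$, the derivative at $\epsilon=0$ is
\[
\mathcal R(u)=\sum_{n\ge0}\int\frac{\partial_1(\phi\circ A^n)}{1+\partial_1u}\,dm=\mathcal S\Big(\frac{\partial_1^2u}{(1+\partial_1u)^2}\Big),\qquad \mathcal S(g):=\sum_{n\ge0}\int g\cdot\phi\circ A^n\,dm.
\]
Here $\phi(A^ny)=\cos2\pi\langle\zeta_n,y\rangle$, with $\zeta_n=A^n(0,1)$ and $|\zeta_n|\asymp\vartheta^{|n|}$. Suppose that $\mathcal Z_\ell$ has an interior point $u$, which we may take smooth. Put $a=(1+\partial_1u)^{-2}$.

Let $p$ be a real trigonometric polynomial with zero mean and $|p|\le2$. The frequencies of $p\circ A^j$ have size $\asymp\vartheta^j$, and their slopes tend to $\varsigma$ as $j\to\infty$. For large $j$, let $w_j$ be the trigonometric polynomial with the same frequencies such that $\partial_1^2w_j=p\circ A^j$. Then
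\[
\|w_j\|_{C^1}=O(\vartheta^{-j}),\qquad\|w_j\|_{C^3}=O(\vartheta^j),\qquad\partial_1^{2-i}\partial_2^iw_j=\varsigma^i\,p\circ A^j+o(1)
\]
uniformly, for $i=0,1,2$. So there is $t>0$, independent of $p$, such that $u+tw_j\in\mathcal Z_\ell$ for all large $j$. We have
\[
\mathcal R(u+tw_j)=\mathcal R(u)+t\,\mathcal S(a\cdot p\circ A^j)+\mathcal S(b_j),
\]
where $b_j=\partial_1^2(u+tw_j)\,[(1+\partial_1u+t\partial_1w_j)^{-2}-a]$. The functions $b_j$ tend to $0$ uniformly and are bounded in $C^1$. The $n$-th term of $\mathcal S(b_j)$ is thus $O(\vartheta^{-n})$, and $\mathcal S(b_j)\to0$ by dominated convergence. Next,
\[
\mathcal S(a\cdot p\circ A^j)=\frac12\sum_{\xi,\pm}\hat p(\xi)\sum_{n\ge-j}\hat a\big(-A^j(\xi\pm\zeta_n)\big).
\]
For fixed $\xi$ and sign, the frequencies in the inner sum are distinct. The nonzero ones leave every bounded set as $j\to\infty$. Indeed, boundedness forces $\vartheta^{n+j}\asymp\vartheta^j$, which confines $n$ to a finite set, and $|A^j\xi'|\to\infty$ for every nonzero $\xi'\in\Z^2$. As $\hat a$ is summable, only the zero frequency survives in the limit. Since $|\mathcal R|\le\ell$ at smooth points of $\mathcal Z_\ell$, we conclude that
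\begin{equation}\label{eq:bdd}
\Big|\sum_{n\in\Z}\int p\cdot\phi\circ A^n\,dm\Big|\le\frac{2\ell}{t\,m(a)}\qquad\text{for all such }p.
\end{equation}

We contradict this with a Riesz product. Let
\[
p=\operatorname{Im}\prod_{n=1}^N\big(1+\mathrm iN^{-1/2}\phi\circ A^{2n}\big),
\]
so that $|p|\le e^{1/2}$. A term of degree at least two in the expansion has frequencies $\sum\pm\zeta_{2n}$ with at least two summands. The expanding coordinate of such a sum is that of its largest summand times $1+\tau$, where $0<|\tau|<1/2$. So the sum is neither $0$ nor any $\pm\zeta_n$. Hence $p$ has zero mean, and only the linear terms contribute to the left side of \eqref{eq:bdd}, which equals $\sqrt N/2$. This is impossible for large $N$.
\end{proof}

\section{Applications}\label{sec:app}
We now extend the two applications given in \cite{DS} to higher order. We restrict ourselves to the uniform case, because tempered bounds need not be integrable; see \cite[Appendix A]{DGS} for a failure of annealed response caused by non-uniformity.

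For $F\in L^\infty(\Omega,C^r(M))$ and $n\ge0$, set
\[
c_n(\omega,\epsilon):=h^\epsilon_{\sigma^{-n}\omega}\big(F_{\sigma^{-n}\omega}\cdot F_\omega\circ T^n_{\sigma^{-n}\omega,\epsilon}\big)-h^\epsilon_{\sigma^{-n}\omega}(F_{\sigma^{-n}\omega})\,h^\epsilon_\omega(F_\omega).
\]
The asymptotic variance of the fiberwise centered Birkhoff sums of $F$ is given by the Green--Kubo series
\[
\Sigma^2_\epsilon:=\int_\Omega\Big(c_0(\omega,\epsilon)+2\sum_{n\ge1}c_n(\omega,\epsilon)\Big)\,d\PP(\omega).
\]

\begin{theorem}
In the uniform case, the functions $\epsilon\mapsto\int_\Omega h^\epsilon_\omega(F_\omega)\,d\PP(\omega)$ and $\epsilon\mapsto\Sigma^2_\epsilon$ are $C^k$ on $I$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main}(c). For the second, note that $c_n(\omega,\epsilon)$ is the limit of $\Lambda_N=\Cov(F_\omega(x_0),F_{\sigma^{-n}\omega}(x_{-n}))$ as $N\to\infty$. Fix $n_1,\dots,n_l$, and let $R=\max(n,|n_1|,\dots,|n_l|)$. The corresponding mixed derivative of $\Lambda_N$ is a polynomial in integrals against $m^\epsilon_{\sigma^{-R}\omega,N-R}$, with integrands that are continuous in $(\epsilon,x)$ and independent of $N$. So it converges uniformly in $\epsilon$. By Proposition \ref{prop:key}, it is bounded by $Ce^{-cR}$ for some $c>0$.

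Summing over $n_1,\dots,n_l$ and using dominated convergence, we find that $c_n(\omega,\cdot)$ is $C^k$, with norm at most $C(1+n)^ke^{-cn}$. This bound can be summed over $n$ and integrated over $\Omega$.
\end{proof}

\section{Application to other types of random systems}\label{sec:other}

\subsection{Expanding on average cocycles}
Theorem \ref{thm:abs} does not require invertibility. It therefore also extends the result of \cite{DGS} to all orders and to all parameters at once, without the mixing assumptions on the base used in \cite{DH1}. Note that those papers measure the response in norms on densities, while we test against observables.

\begin{theorem}
Let the $T_{\omega,\epsilon}$ be local diffeomorphisms, measurable in $\omega$ and satisfying (H1). Assume that $\|DT_{\omega,\epsilon}(x)^{-1}\|\le e^{-\gamma(\omega)}$ for all $\epsilon$ and $x$, where $\gamma$ is integrable with positive mean. Then statements (a), (b) and the first assertion of (c) in Theorem \ref{thm:main} hold.
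\end{theorem}

\begin{proof}
Repeat the argument of Subsection \ref{sec:H2} with $E^s=\{0\}$, inverting derivatives along the given orbit. With Lemma \ref{lem:temp}(ii), this gives (H2$'$). Given $x,y\in M$, lift a shortest path from $T^n_{\omega,0}(x)$ to $y$ through the covering $T^n_{\omega,0}$. We get a point $x'$ with $T^n_{\omega,0}(x')=y$ and $|x-x'|\le C\exp(-\sum_{0\le i<n}\gamma_i)$. This bound tends to $0$ almost surely. So for large $n$, independent of $x$ and $y$, the points $x,T_{\omega,0}(x'),\dots,T^n_{\omega,0}(x')$ form a $\rho$-chain. This proves (H3), and Theorem \ref{thm:abs} applies.
\end{proof}

\subsection{Toral cocycles without invariant cones}
Let $A:\Omega\to GL(d,\Z)$ be measurable, with $\log\|A^{\pm1}\|$ integrable and no zero Lyapunov exponent. By the multiplicative ergodic theorem \cite[Chapter 4]{Arn}, the cocycle of toral automorphisms $A_\omega$ satisfies (H2). It therefore satisfies (H2$'$) for some tempered $K\ge\|A^{-1}\|$.

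Let $p_\omega:\T^d\to\R^d$ be measurable in $\omega$, with $\|p_\omega\|_{C^{r+1}}$ bounded by a tempered variable, and set $T_{\omega,\epsilon}=A_\omega+\epsilon p_\omega$ for $|\epsilon|\le1$. Suppose that $\|Dp_\omega\|\le1/(2K(\omega))$, so that these maps are diffeomorphisms. Along any orbit, $B^*$ is the orthogonal sum of a shift on the normal components and of a tangential part. In the flat trivialization of $T\T^d$, the tangential part differs from that of the linear cocycle by at most $\frac12\|w\|_K$ on each $w$. Hence (H2$'$) holds with $2K$. Condition (H3) holds by Lemma \ref{lem:vol}. Theorem \ref{thm:abs} thus gives quenched response of every order less than $r$, on the whole interval $[-1,1]$.

\begin{thebibliography}{99}

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{Bak} V. I. Bakhtin, \emph{Random processes generated by a hyperbolic sequence of mappings I, II}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 247--279 and 617--627.

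\bibitem{Bal} V. Baladi, \emph{Linear response, or else}, Proceedings of the ICM, Seoul, 2014; arXiv:1408.2937.

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. \textbf{141} (2020).

\bibitem{Bow} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BFG} X. Bressaud, R. Fern\'andez and A. Galves, \emph{Decay of correlations for non H\"olderian dynamics. A coupling approach}, Electron. J. Probab. \textbf{4} (1999).

\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{CN} H. Crimmins and Y. Nakano, \emph{A spectral approach to quenched linear and higher-order response for partially hyperbolic dynamics}, arXiv:2105.11188.

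\bibitem{DGS} D. Dragi\v cevi\'c, P. Giulietti and J. Sedro, \emph{Quenched linear response for smooth expanding on average cocycles}, arXiv:2112.14984.

\bibitem{DH1} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Effective quenched linear response for random dynamical systems}, arXiv:2403.04907.

\bibitem{DH2} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Quenched and annealed linear response for some partially hyperbolic skew products}, arXiv:2604.20402.

\bibitem{DS} D. Dragi\v cevi\'c and J. Sedro, \emph{Statistical stability and linear response for random hyperbolic dynamics}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 515--544; arXiv:2007.06088.

\bibitem{GaL} S. Galatolo and V. Lucarini, \emph{A mathematical framework for linear response theory for nonautonomous systems}, arXiv:2603.19509.

\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.

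\bibitem{GK} V. M. Gundlach and Y. Kifer, \emph{Random hyperbolic systems}, in: Stochastic Dynamics, Springer, 1999.

\bibitem{Liu} X. Liu, \emph{Exponential decay of random correlations for random Anosov systems mixing on fibers}, arXiv:2110.01943.

\bibitem{Ni} A. Ni, \emph{Approximating linear response by nonintrusive shadowing algorithms}, arXiv:2003.09801.

\bibitem{R97} D. Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. \textbf{187} (1997), 227--241.

\bibitem{R98} D. Ruelle, \emph{Nonequilibrium statistical mechanics near equilibrium: computing higher-order terms}, Nonlinearity \textbf{11} (1998), 5--18.

\bibitem{RS} J. Sedro and H. H. Rugh, \emph{Regularity of characteristic exponents and linear response for transfer operator cocycles}, Comm. Math. Phys. \textbf{383} (2021).

\bibitem{W} Q. Wang, \emph{Convergence of the least squares shadowing method for computing derivative of ergodic averages}, SIAM J. Numer. Anal. \textbf{52} (2014); arXiv:1304.3635.

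\end{thebibliography}

\end{document}
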